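\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\Ob}{\nabla^{ob}}
\newcommand{\Ro}{R^{ob}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[HKT manifolds with holonomy $SL(n,\mathbb H)$ via a trace identity]
{HKT manifolds with holonomy $SL(n,\mathbb H)$\\ via a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ivanov and Petkov that exactness
of the Lee form characterizes the HKT manifolds with Obata holonomy in
$SL(n,\mathbb H)$. The proof takes the trace of one identity between real
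endomorphisms. It needs no formula for the Obata connection, no
decomposition of forms into types and no Hodge star. As an application,
the same identity computes the Ricci tensor of the Obata connection.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

An HKT manifold carries two natural connections for which its three
complex structures are parallel. The HKT connection is metric and its
torsion is a three form. The Obata connection \cite{Ob} has no torsion
but in general is not metric. HKT geometry originates in the work of Howe
and Papadopoulos \cite{HP} on supersymmetric sigma models.

The case where the Obata holonomy lies in $SL(n,\mathbb H)$ is of
particular interest, because the canonical bundle is then holomorphically
trivial \cite{V1}. Verbitsky \cite{V2} proved that the holonomy has this
property when the Lee form $\theta$ vanishes. Ivanov and Petkov
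\cite[Theorem~2.2]{IPe} found the precise condition: $\theta$ must be exact.

We know of two proofs of their theorem. The original one starts from
Obata's eight-term formula for the difference $A$ of the two connections.
It reduces this formula to four terms, using the type of the torsion with
respect to each complex structure. It then evaluates four traces of $A$
and differentiates a complex volume form.

The second and shorter proof works with the $(2,0)$-form $\Omega$ of the
metric. Bedulli, Gentili and Vezzoni \cite[Lemma~2.2]{BGV}, following
\cite{V2}, show that $d\Omega^n=\theta\wedge\Omega^n$. They use the
theorem of Grantcharov and Poon \cite{GP} that the HKT condition is
equivalent to $\partial\Omega=0$, two formulas for the Hodge star, and the
equality of the three Lee forms. One passes from $d\Omega^n$ to the Obata
derivative of $\Omega^n$ by identifying the $(0,1)$-part of the connection
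on the canonical bundle with $\bar\partial$, and recovering the
$(1,0)$-part from the real structure of that bundle \cite{V1,BDV}. Fusi
and Gentili \cite[Proposition~2.6]{FG} extend this computation to all
hyperhermitian metrics and obtain the equality of the Lee forms along the
way. Recent papers such as \cite{GL,GV} rely on this approach.

The purpose of this note is to prove the theorem directly from the
definitions, without any of these tools. If $T$ is the HKT torsion,
$T_X=T(X,\cdot)$, and $J$ is one of the complex structures, then
\[
T_X+JT_{JX}=-A_X-JA_{JX}.
\]
The first term is skew-symmetric and the last one anticommutes with a
second complex structure, so both are trace-free. The trace of the second
term is $2\theta(X)$. Hence $\tr A_X=-2\theta(X)$, so Obata transport along
a path $\gamma$ multiplies Riemannian volume by
$\exp(2\int_\gamma\theta)$. The theorem follows.

\begin{rmrk}
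The idea of comparing the two connections and the formula
$\tr A_X=-2\theta(X)$ are due to Ivanov and Petkov
\cite[Lemma~3.2]{IPe}. The description of $SL(n,\mathbb H)$-structures by
real volume forms, and the use of traces of the torsion of a hypercomplex
connection, go back at least to Alekseevsky and Marchiafava \cite{AM}.
Cancellations like the one in the identity above underlie the explicit
formulas for the Obata connection \cite{Ob,Sol}. Our contribution is the
observation that a single such cancellation determines the trace of $A$,
so that $A$ itself never has to be found.
\end{rmrk}

\section{HKT manifolds, $SL(n,\mathbb H)$ holonomy and the Lee form}

The material preceding Theorem~\ref{main} is standard. We include the short
verifications to keep the note self-contained. Throughout, $M$ is a
connected manifold of dimension $4n\ge4$, not necessarily compact. It is
equipped with a hypercomplex structure, that is, with complex structures
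$J_1,J_2,J_3$ such that $J_1J_2=-J_2J_1=J_3$. The symbols $\tr$ and $\det$
refer to real endomorphisms.

\subsection{HKT manifolds}
Let $g$ be a Riemannian metric for which each $J_s$ is orthogonal. Then
$M$ is an \emph{HKT manifold} if it has a connection $\nabla$ with
$\nabla g=0$ and $\nabla J_s=0$, $s=1,2,3$, whose torsion $T$ makes
$g(T(X,Y),Z)$ a three form. Each $T_X=T(X,\cdot)$ is then skew-symmetric,
and therefore
\begin{equation}\label{skew}
\tr T_X=0.
\end{equation}
The connection $\nabla-\frac12T$ is metric and torsion-free, so it is the
Levi-Civita connection $\nabla^g$. We orient $M$ by $J_1$ and write $\vol$
for the Riemannian volume form. Since $\nabla$ is metric, $\nabla\vol=0$.

\subsection{$SL(n,\mathbb H)$ holonomy}
By Obata's theorem \cite{Ob}, a hypercomplex manifold has exactly one
torsion-free connection $\Ob$ with $\Ob J_s=0$, $s=1,2,3$. This fact is
needed to state Theorem~\ref{main}, and it is the only result of
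hypercomplex geometry that we quote.

The holonomy group $Hol(\Ob)$ lies in the group $GL(n,\mathbb H)$ of
automorphisms of a tangent space that commute with each $J_s$. The subgroup
$SL(n,\mathbb H)$ is the stabilizer of a complex volume form for $J_1$,
so it is given by $\det_{\mathbb C}h=1$. Every $h\in GL(n,\mathbb H)$
commutes with the antilinear isomorphism $J_2$, so $\det_{\mathbb C}h$ is
real. It is positive because $GL(n,\mathbb H)$ is connected. Since
$\det h=|\det_{\mathbb C}h|^2$, we get
\begin{equation}\label{sl}
SL(n,\mathbb H)=\{h\in GL(n,\mathbb H):\ \det h=1\}.
\end{equation}

\subsection{The Lee form}
Fix any $J\in\{J_1,J_2,J_3\}$ and put $F(X,Y)=g(X,JY)$. The \emph{Lee form}
is $\theta=\delta F\circ J$, where, for an orthonormal basis $e_a$,
\[
\delta F(X)=-\sum_{a=1}^{4n}(\nabla^g_{e_a}F)(e_a,X)
=-\tr\big(Y\mapsto(\nabla^g_YJ)X\big).
\]
On an HKT manifold, $\nabla^g=\nabla-\frac12T$ and $\nabla J=0$ give
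\[
2(\nabla^g_YJ)X=-T(Y,JX)+JT(Y,X)=(T_{JX}-JT_X)Y.
\]
By \eqref{skew} we have $2\,\delta F(X)=\tr(JT_X)$. This is the well-known
formula (see \cite{IPa})
\begin{equation}\label{lee}
2\theta(X)=\tr(JT_{JX}).
\end{equation}
The form $\theta$ is also known to be independent of the choice of $J$
\cite{IPa}. We do not assume this, and it will follow from \eqref{trA}.

We can now state the theorem.

\begin{thrm}[Ivanov--Petkov \cite{IPe}]\label{main}
For an HKT manifold with Lee form $\theta$, each of the two conditions
below implies the other:
\begin{itemize}
\item[a)] $Hol(\Ob)\subset SL(n,\mathbb H)$;
\item[b)] $\theta$ is exact.
\end{itemize}
\end{thrm}

\section{Proof of the main result}

We begin with a lemma of linear algebra.

\begin{lemma}\label{trace}
Let $I,J$ be anticommuting complex structures on a finite-dimensional real
vector space $V$. Let $X\mapsto A_X$ be a linear map from $V$ to the
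endomorphisms of $V$ that commute with $I$ and $J$, and put
$T_XY=A_YX-A_XY$. Then
\[
\tr A_X=-\tr T_X-\tr(JT_{JX}).
\]
\end{lemma}

\begin{proof}
Since $A_Y$ commutes with $J$, we have $JT_{JX}Y=-A_YX-JA_{JX}Y$. Adding
$T_XY$ cancels the term $A_YX$ and leaves
\[
T_X+JT_{JX}=-A_X-JA_{JX}.
\]
Conjugation by $I$ changes the sign of $JA_{JX}$, so this endomorphism is
trace-free. Taking traces proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Put $A_X=\Ob_X-\nabla_X$. This endomorphism commutes with every $J_s$,
because both connections preserve $J_s$. As $\Ob$ is torsion-free, the
torsion of $\nabla$ is $T(X,Y)=A_YX-A_XY$. Thus Lemma~\ref{trace},
\eqref{skew} and \eqref{lee} give
\begin{equation}\label{trA}
\tr A_X=-2\theta(X).
\end{equation}
Consequently,
\begin{equation}\label{vol}
\Ob_X\vol=\nabla_X\vol-(\tr A_X)\,\vol=2\theta(X)\,\vol.
\end{equation}
The volume $u(t)$ of a $\Ob$-parallel frame along a path $\gamma$ therefore
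satisfies $u'=2\theta(\gamma')u$. For a loop $\gamma$ with holonomy
$P_\gamma$, this means that
\begin{equation}\label{det}
\det P_\gamma=\exp\Big(2\int_\gamma\theta\Big).
\end{equation}
By \eqref{sl}, condition a) holds if and only if the real one form $\theta$
has zero integral over every loop, that is, if and only if $\theta$ is
exact. \qed

\begin{rmrk}
The parallel complex volume form can be read off as well. Let
$\Omega=g(\cdot,J_2\cdot)+\sqrt{-1}\,g(\cdot,J_3\cdot)$, a non-degenerate
$\nabla$-parallel form of type $(2,0)$ for $J_1$. The complex trace of
$A_X$ on $(TM,J_1)$ is real, since $A_X$ commutes with $J_2$. It therefore
equals $\frac12\tr A_X=-\theta(X)$. Hence
$\Ob\Omega^n=\theta\otimes\Omega^n$, and if $\theta=df$ then
$e^{-f}\Omega^n$ is $\Ob$-parallel. The arXiv text of \cite{IPe} has
$e^{-2f}$ here, because the complex trace is taken there in a frame with
$g(E_\alpha,\overline{E_\alpha})=2$. This factor does not affect the
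theorem.
\end{rmrk}

\section{The Ricci tensor of the Obata connection}

This section is not needed for Theorem~\ref{main}. It shows that
Lemma~\ref{trace} also yields the formula for the Ricci tensor in
\cite[Proposition~4.1]{IPe}. Write
$\Ro(X,Y)=[\Ob_X,\Ob_Y]-\Ob_{[X,Y]}$ and
$Ric^{ob}(X,Z)=\tr\big(Y\mapsto\Ro(Y,X)Z\big)$.

\begin{prop}[\cite{IPe}]
An HKT manifold satisfies $Ric^{ob}=d\theta$, and this two form is
invariant under $J_1$, $J_2$ and $J_3$.
\end{prop}

\begin{proof}
Differentiating \eqref{vol} gives $\tr\Ro(Z,X)=2\,d\theta(X,Z)$. Fix $Z$
and apply Lemma~\ref{trace} to $A_X=\Ro(Z,X)$. The first Bianchi identity
reads $A_YX-A_XY=\Ro(X,Y)Z$, so the lemma gives
\[
2\,d\theta(X,Z)=Ric^{ob}(X,Z)+Ric^{ob}(J_sX,J_sZ),\qquad s=1,2,3.
\]
In particular, the last term does not depend on $s$. Comparing $s=1$ and
$s=2$ at the pair $(J_2X,J_2Z)$, we find
$Ric^{ob}(J_3X,J_3Z)=Ric^{ob}(X,Z)$. Both claims follow.
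\end{proof}

Finally, a one form is closed exactly when its integral over every
contractible loop vanishes. So \eqref{det} also contains the local version
of Theorem~\ref{main}.

\begin{cor}[{\cite[Corollary~4.2]{IPe}}]
For an HKT manifold, $d\theta=0$ is necessary and sufficient for the
restricted holonomy group of $\Ob$ to lie in $SL(n,\mathbb H)$.
\end{cor}

\end{document}
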